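\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainthm}{Main theorem}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\KMW}{\mathbf K^{\mathrm{MW}}}
\newcommand{\KM}{\mathbf K^{\mathrm M}}
\newcommand{\Hcell}{\mathbf H^{\mathrm{cell}}}
\newcommand{\Ccell}{C^{\mathrm{cell}}}
\newcommand{\RS}{C_{\mathrm{RS}}}
\newcommand{\Iodd}{I^{\mathrm{odd}}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
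\newcommand{\Witt}{\mathrm W}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\gr}{gr}

\title[Cellular $\A^1$-Homology of Non-split Flags]
{Bruhat Boundary Matrices and Cellular $\A^1$-Homology of Non-split
Flag Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
H.~Liu and T.~Liu showed that the cellular $\A^1$-differential of a
split flag variety, in characteristic different from two, is the Hopf
map $\eta$ times half of a real Bruhat boundary matrix. We remove the
hypothesis that the group is split and the restriction on the
characteristic, and we allow line bundle twists and families. For a
flag variety of any semisimple group, cohomology with coefficients in
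a strictly $\A^1$-invariant sheaf is computed by the Rost--Schmid
complexes of flag varieties of the anisotropic kernel, with the
differential corrected by $\eta$ times one correspondence. The support
and the signs of this correspondence are read from the boundary matrix
of the split real flag manifold. For quasi-split groups this determines
the cellular $\A^1$-chain complex in all degrees. We apply the formula
to the first homology of quasi-split full flags, to isotropic quadrics,
and to a family of flag varieties of type $E_7$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Bruhat cells of a real flag manifold form a CW decomposition whose
incidence numbers lie in $\{0,\pm2\}$. Kocherlakota \cite{Ko} and
Rabelo--San Martin \cite{RSM} expressed these numbers through roots,
for all real semisimple groups. For split groups, Lambert--Rabelo
\cite{LR} give an algorithm for the signs.

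Morel and Sawant \cite{MS} introduced an algebraic counterpart of
cellular chains. It is a complex $\Ccell_*(X)$ of strictly
$\A^1$-invariant sheaves, and $\Hom(\Ccell_*(X),M)$ computes
$H^*(X,M)$ for every such sheaf $M$. For split full flags they found
the differentials in degrees at most two. H.~Liu and T.~Liu \cite{LL}
found all differentials of $G/P_\Theta$, provided that $G$ is split and
the ground field is perfect of characteristic different from two.
Their main theorem states that
\begin{equation}\label{eq:LL}
 \partial_i=\eta E_i^\Theta\quad(i\geq2),\qquad \partial_1=0,
\end{equation}
where $2E_i^\Theta$ is the real boundary matrix of the opposite Bruhat
cells.

For a non-split group, the Bruhat strata defined over the ground field
are affine bundles over smaller flag varieties.
Chernousov--Gille--Merkurjev \cite{CGM} and Brosnan \cite{Br} proved
that this stratification splits the Chow motive. It does not split
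cohomology with general coefficients, as \eqref{eq:LL} already shows.
Our aim is to find the gluing maps for every semisimple group and in
every characteristic. They turn out to be governed by $\eta$ and by the
boundary matrix of the \emph{split} real flag manifold.

Let $G$ be a semisimple simply connected group over a perfect field
$k$. Let $X$ be a flag variety of $G$, so that
$X_{\bar k}\cong G_{\bar k}/P_\Theta$. It need not have a rational
point. Choose a parabolic $k$-subgroup $Q=U\rtimes L$, defined by a
cocharacter $\lambda$, and put
\[
 Z=X^\lambda=\coprod_j Z_j .
\]
Each component $Z_j$ is a flag variety of $L$ over its field of
constants. When $Q$ is minimal, the derived group of $L$ is the
anisotropic kernel of $G$. Let $e_j$ and $N_j$ be the codimension and
the normal bundle of the stratum attracted to $Z_j$.

Fix a line bundle $\cL$ on $X$. For $w,v\in W^\Theta$, let
$c(w,v)\in\{0,\pm2\}$ be the incidence number of the corresponding
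cells in the split real flag manifold of the same absolute type, with
coefficients in the sign local system of $\omega_X^{-1}\otimes\cL$.
Let $\Iodd\subset Z\times Z$ be the union of the geometric $L$-orbits
of the pairs $(w,v)$ such that $w$ is minimal in $W_LwW_\Theta$ and
$c(w,v)\neq0$. It is defined over $k$. Denote its projections by $p$
and $q$. We write $\RS^*$ for the Rost--Schmid complex, $d_Z$ for its
differential on $Z$, and $M_{-i}$ for the $i$-fold contraction of $M$.

\begin{mainthm}
Let $k$ be a perfect field of any characteristic, and let $G$, $X$, $Q$
and $\cL$ be as above. Let $M$ be a strictly $\A^1$-invariant sheaf,
assumed to be a contraction if $\cL$ is nontrivial. Then
$H^*(X,M(\cL))$ is, naturally in $M$, the cohomology of
\[
 \cB^*=\bigoplus_j
 \RS^{*-e_j}\bigl(Z_j,M_{-e_j}(\det N_j\otimes\cL)\bigr),
 \qquad d=d_Z\pm q_*\,\eta\,\tau\,p^* .
\]
The sign is $(-1)^{\dim z}$ on the summand of a point $z\in Z$. The map
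$\tau$ is the $L$-equivariant identification of the twists on $\Iodd$,
up to a square, whose value at $(w,v)$ in integral frames is
$-\frac12c(w,v)$.

If $G$ is quasi-split, $Q$ is a Borel subgroup and $\cL$ is trivial,
then $Z$ and $\Iodd$ are finite \'etale and
$\cB^*\cong\Hom(\Ccell_*(X),M)$. The formula then determines the
cellular $\A^1$-chain complex of $X$ in every degree.
\end{mainthm}

The operators are written out in Theorem~\ref{thm:comparison} and, for
quasi-split groups, in Theorem~\ref{thm:quasisplit}. If $G$ is split
and $Q$ is a Borel subgroup, all points of $Z$ and $\Iodd$ are
rational. We then recover \eqref{eq:LL}, now also in characteristic two
(Corollary~\ref{cor:split}). The formula for $d$ is proved over a smooth
base and over finitely generated extensions of $k$. It therefore
applies to Chow--Witt groups and Witt-sheaf cohomology over every
finitely generated field, perfect or not. Like the motivic
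decomposition, it is a reduction to the anisotropic kernel: if $G$ is
anisotropic, then $Z=X$ and it gives no information.

The proof regards the fibre of the attracting map over each scheme
point $z\in Z$ as a cell. This cell is an affine space over $k(z)$.
Cochains which are constant along the cells form a quasi-isomorphic
subcomplex of the Rost--Schmid complex of $X$. The closure of a cell is
a form of a Schubert variety, and the volume form of the cell has a pole
along each boundary divisor. A pole of even order has residue zero. A
pole of odd order contributes $\eta$ times its leading coefficient. By
equivariance this coefficient can be computed at one point of the split
model over $\Z$, where it also determines the real incidence number.

Two features of the non-split case are visible in the applications.
Cells are defined over field extensions, and the entries of the
differential involve transfers and units other than $\pm1$. For
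instance, let $X$ be the quasi-split quadric of dimension $4s$ with
nontrivial discriminant $a$, in characteristic different from two. Then
\[
 H^{2s-1}(X,\mathbf W)\cong H^{2s+1}(X,\mathbf W)
 \cong\langle1,-a\rangle\Witt(k)
\]
by Proposition~\ref{prop:qs-quadric}. We also extend the computation of
$\Hcell_1(G/B)$ in \cite[Corollary~5.9]{MS} to all quasi-split groups.

Several ideas come from earlier work. The weight computation on a
Bruhat cover, and the use of a model over $\Z$ to reduce a unit to a
sign, follow \cite[\S4]{LL}. The untwisted pole order is the known
coefficient of the canonical divisor of a Schubert variety \cite{Ra}.
The complex $\cB^*$ is modelled on the Morse--Bott complex of
Austin--Braam \cite{AB} and on the complexes of currents of
Harvey--Lawson \cite{HL} and Latschev \cite{Lat}. Its construction
combines Rost's filtration for a fibration \cite{Ro} with the use of
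invariant cycles as in \cite{FMSS}. A parity alternative for connecting
maps of Witt groups appears in Balmer--Calm\`es \cite{BC}. Related
computations for split groups include the Chow--Witt rings of flag
varieties of type $A$ \cite{HMW} and, in characteristic zero, the
cellular complex of the group itself \cite{LL2}.

Section~\ref{sec:strata} constructs $\cB^*$, and
Section~\ref{sec:integral} describes the real boundary matrix by poles
of volume forms. Section~\ref{sec:comparison} computes the differential
of $\cB^*$. Section~\ref{sec:quasisplit} treats quasi-split groups and
completes the proof of the main theorem. The last two sections contain
examples.

\section{Bruhat strata and invariant cochains}
\label{sec:strata}

We fix a perfect field $k$ and a base $S$, which is either a connected
smooth $k$-scheme or the spectrum of a finitely generated extension of
$k$. The introduction describes the case $S=\Spec k$. For an essentially
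smooth $k$-scheme $Y$, put $\omega_Y=\det\Omega_{Y/k}$. For a point
$x$, put $\omega_x=\omega_{k(x)}$, and let $\dim x$ be the
transcendence degree of $k(x)/k$.

\subsection{Rost--Schmid complexes}

Let $M$ be a strictly $\A^1$-invariant sheaf on smooth $k$-schemes. For
$i\geq1$, its contraction $M_{-i}=\underline{\Hom}(\KMW_i,M)$ is
strictly $\A^1$-invariant. It is a $\KMW_0$-module and carries a map
$\eta:M_{-i}\to M_{-i-1}$. We use the relations
\[
 \langle u\rangle=1+\eta[u],\qquad \langle u^2\rangle=1,\qquad
 \langle-1\rangle\eta=-\eta .
\]
For a line $\Lambda$ over a field $F$, the twisted group
$M_{-i}(F,\Lambda)$ consists of the symbols $\alpha\otimes l$, with
$0\neq l\in\Lambda$, subject to
$\alpha\otimes ul=\langle u\rangle\alpha\otimes l$. Whenever we write
$M(\cL)$, either $\cL=\cO$ or $M$ is itself given as a contraction. In
the second case twists and $\eta$ are also defined for $i=0$, and the
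transfers below are also defined for $i=1$.

We use the following results of Morel \cite[Chapters~4 and~5]{Mo}; see
in particular Theorem~4.27, Definitions~5.7 and~5.11, Theorem~5.41 and
Corollaries~5.43 and~5.44 there. Another account is \cite{Ba}. All
fields are finitely generated over $k$.

\begin{enumerate}[label=(RS\arabic*),leftmargin=*]
\item Let $R$ be an essentially smooth discrete valuation ring with
fraction field $F$, residue field $F_0$ and uniformizer $t$. Let
$\Lambda$ be an invertible $R$-module. There is a residue
\[
 \partial:M_{-i}(F,\omega_F\otimes\Lambda)\to
 M_{-i-1}(F_0,\omega_{F_0}\otimes\Lambda).
\]
If $dt\wedge\nu$ generates $\omega_R\otimes\Lambda$, it sends
$\alpha\otimes dt\wedge\nu$ to $\partial^t(\alpha)\otimes\bar\nu$. The
map $\partial^t$ vanishes on $M_{-i}(R)$, and
$\partial^t([t]\beta)=\bar\beta$ for $\beta\in M_{-i-1}(R)$.

\item For a finite extension $F'/F$ and $i\geq2$, there is a transfer
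\[
 \Tr_{F'/F}:M_{-i}(F',\omega_{F'}\otimes\Lambda)\to
 M_{-i}(F,\omega_F\otimes\Lambda),
\]
natural in $M$. It commutes with base change to $F(x_1,\dots,x_n)$,
where a form $\theta$ is sent to
$\theta\wedge dx_1\wedge\dots\wedge dx_n$.

\item For essentially smooth $Y$, the groups
\[
 \RS^i(Y,M(\cL))=\bigoplus_{x\in Y^{(i)}}
 M_{-i}\bigl(k(x),\omega_x\otimes\omega_Y^{-1}\otimes\cL\bigr)
\]
are the sections of a flasque resolution of $M(\cL)$, which computes
both Zariski and Nisnevich cohomology. Let $x'$ have codimension one in
$\overline{\{x\}}$. The component of the differential from $x$ to $x'$
is the sum of the maps $\Tr\circ\partial$ over the valuation rings of
$k(x)$ dominating the local ring of $\overline{\{x\}}$ at $x'$. All
other components vanish. In particular, the points of a smooth locally
closed subscheme $Y'$ of codimension $e$ give the subquotient
$\RS^{*-e}(Y',M_{-e}(\det N_{Y'/Y}\otimes\cL))$.

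\item Pullback along a smooth morphism is a chain map. As in (RS2),
relative forms are multiplied on the right.
\end{enumerate}
For $i=0$ the residue field extensions in (RS3) are trivial. If moreover
$\cL=\cO$, the twisting line is canonically trivial and is omitted.
Other orders of the determinant factors change the differential in each
degree by a power of $\langle-1\rangle$ and give isomorphic complexes.

For $\alpha\in M_{-i}(R)$ we have
$\langle t\rangle\alpha=\alpha+[t]\eta\alpha$. Hence (RS1) gives
\begin{equation}\label{eq:residue}
 \partial(\alpha\otimes t^{-m}dt\wedge\nu)=
 \begin{cases}
 0,&m\text{ even},\\
 \eta\bar\alpha\otimes\bar\nu,&m\text{ odd}.
 \end{cases}
\end{equation}

\subsection{The strata}

Let $G$ be a semisimple simply connected $S$-group and
$\lambda:\Gm\to G$ a cocharacter. Let $X$ be a projective $S$-scheme
with a $G$-action which, \'etale locally on $S$, is the quotient of $G$
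by a parabolic subgroup. This includes the flag varieties of any
reductive group, by passage to the simply connected cover of its derived
group. The cocharacter defines a parabolic subgroup $Q=U\rtimes L$,
where $L$ is the centralizer of $\lambda$. Over a field every parabolic
subgroup arises in this way.

\'Etale locally on $S$, the triple $(G,\lambda,X)$ is the base change of
a \emph{split triple} over $k$; see \cite[\S\S5--6]{Co}. This means that
$G$ is split with maximal torus and Borel subgroup $T\subset B$, that
$\lambda$ is a dominant cocharacter of $T$, and that $X=G/P_\Theta$ for
a standard parabolic $P_\Theta$. Write $W^\Theta$ and ${}^LW^\Theta$ for
the minimal representatives of $W/W_\Theta$ and
$W_L\backslash W/W_\Theta$. We identify $w\in W^\Theta$ with the point
$wP_\Theta$ and put $C_w=Bw\cong\A^{\ell(w)}$.

For a split triple, the $Q$-orbits on $X$ are the $Qw$ with
$w\in{}^LW^\Theta$, and the components of $Z=X^\lambda$ are the
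corresponding $Lw$; see \cite{CGM,Br}. The stabilizer $L_w$ is a
parabolic subgroup of $L$ containing $B\cap L$, so $Uw=C_w$. The limit
map $\pi(x)=\lim_{t\to0}\lambda(t)x$ sends $ulw$ to $lw$. Its geometric
fibres are the $U$-orbits, and on $Qw$ it is the bundle
\begin{equation}\label{eq:stratum}
 Qw=L\times^{L_w}C_w\longrightarrow L/L_w .
\end{equation}

For an arbitrary triple put $Z=X^\lambda$, and let
$X^+\subset Z\times_SX$ be the graph $\{(\pi(x),x)\}$. \'Etale locally it
is the disjoint union of the schemes \eqref{eq:stratum}. These local
subschemes descend to $S$ because they are reduced and their geometric
fibres depend only on $(G,\lambda,X)$. Let $X_j^+$ be the part of $X^+$
over a connected component $Z_j$. The projection $X^+\to X$ is bijective
and embeds each $X_j^+$ as a smooth locally closed subscheme, of
codimension $e_j$ and with normal bundle $N_j$. We use it to identify
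the points of $X^+$ with those of $X$.

For any scheme point $z\in Z$, the fibre $X_z^+=\pi^{-1}(z)$ is an
affine space over $k(z)$. This follows from the theorem of
Bia\l ynicki-Birula and Hesselink \cite[Theorem~3.2]{Br}, applied to
$X\times_S\Spec k(z)$. Let $\xi_z$ be the generic point of $X_z^+$, and
let $|z|$ be the codimension of $\xi_z$ in $X$.

\begin{lemma}\label{lem:rigid}
Let $f:Y'\to Y$ be a morphism of essentially smooth $k$-schemes with a
section $s$. Suppose that $f$ is, \'etale locally on $Y$, a projection
$Y\times\A^n\to Y$. For every line bundle $\mathcal M$ on $Y'$ there is
a unique isomorphism $f^*s^*\mathcal M\cong\mathcal M$ which is the
identity along $s$. Every isomorphism between line bundles pulled back
from $Y$ is itself a pullback.
\end{lemma}

\begin{proof}
Units and Picard groups of regular schemes are $\A^1$-invariant. This
proves both assertions \'etale locally, and uniqueness allows descent.
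\end{proof}

Fix a line bundle $\cL$ on $X$, and put
\[
 \cK=\omega_X^{-1}\otimes\cL,\qquad
 \cA=(\omega_{X^+/Z}\otimes\cK)|_Z .
\]
On $Z_j$ we have $\omega_Z\otimes\cA\cong\det N_j\otimes\cL$.
Lemma~\ref{lem:rigid} gives a canonical isomorphism
\begin{equation}\label{eq:volume}
 \pi^*\cA\xrightarrow{\ \sim\ }\omega_{X^+/Z}\otimes\cK .
\end{equation}
Thus a nonzero element of the fibre $\cA_z$ is a $\cK$-valued volume
form on $X_z^+$.

\subsection{Invariant cochains}

Define
\[
 \cB^i=\bigoplus_{|z|=i}M_{-i}\bigl(k(z),\omega_z\otimes\cA_z\bigr)
 =\bigoplus_j\RS^{i-e_j}\bigl(Z_j,M_{-e_j}(\det N_j\otimes\cL)\bigr).
\]
We embed $\cB^i$ in $\RS^i(X,M(\cL))$ by sending
$\alpha=\alpha_0\otimes\theta\otimes a$ in the summand of $z$ to
\[
 \widetilde\alpha=\alpha_0|_{k(\xi_z)}\otimes(\theta\wedge a)
\]
in the summand of $\xi_z$.

\begin{proposition}\label{prop:invariant}
The groups $\cB^i$ form a subcomplex of $\RS^*(X,M(\cL))$, and its
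inclusion is a quasi-isomorphism.
\end{proposition}

\begin{proof}
Call a subset of $X$ invariant if its inverse images under the action
and the projection $U\times_SX\to X$ agree. The geometric fibres of
$\pi$ are $U$-orbits, so the invariant subsets are the unions of fibres
$X_z^+$. Both maps are open, so the closure of an invariant subset is
invariant. In particular $\overline{\{\xi_z\}}$ is a union of fibres.
It follows that
\begin{equation}\label{eq:specialization}
 x'\in\overline{\{x\}}\quad\Longrightarrow\quad
 \xi_{\pi(x')}\in\overline{\{\xi_{\pi(x)}\}} .
\end{equation}

Write $C=\RS^*(X,M(\cL))$, and let $\Fil^iC$ be the sum of the summands
indexed by the points $x$ with $|\pi(x)|\geq i$. By
\eqref{eq:specialization}, this is a finite decreasing filtration by
subcomplexes, and a specialization which preserves $|\pi(x)|$ preserves
$\pi(x)$. By (RS3) and \eqref{eq:volume},
\[
 \gr^iC=\bigoplus_{|z|=i}
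 \RS^{*-i}\bigl(X_z^+,M_{-i}(\omega_z\otimes\cA_z)\bigr).
\]
Each $X_z^+$ is an affine space over $k(z)$. By strict
$\A^1$-invariance, $\gr^iC$ has cohomology only in degree $i$, where it
equals $\cB^i$. Since $\Fil^iC$ vanishes in degrees less than $i$, we
obtain
\[
 \cB^i=\{c\in\Fil^iC^i: dc\in\Fil^{i+1}C^{i+1}\}.
\]
This description shows that $d\cB^i\subset\cB^{i+1}$. For the induced
filtration, $\gr^i\cB^*$ is the group $\cB^i$ in degree $i$. The
inclusion is therefore a quasi-isomorphism on each graded piece, and
hence a quasi-isomorphism.
\end{proof}

\section{The integral Bruhat boundary matrix}
\label{sec:integral}

In this section $G$ is a pinned split group over $\Z$, and
$X=G/P_\Theta$. Let $x_\alpha$ be integral parametrizations of the root
subgroups $U_\alpha$, with $x_{\pm\alpha}$ induced by a homomorphism
from $SL_2$. Let $\rho$ and $\rho_\Theta$ be the half sums of the
positive roots of $G$ and of the Levi subgroup of $P_\Theta$. Fix a
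character $\kappa$ of $P_\Theta$, and let $\cK$ be the equivariant line
bundle whose fibre at $u\in W^\Theta$ has $T$-weight $u\kappa$.

For each $u\in W^\Theta$, choose a generator $a_u$ of
$\omega_{C_u/\Z}\otimes\cK$ on $C_u\cong\A^{\ell(u)}_\Z$. It is unique
up to sign, and we call it an \emph{integral frame}.

Let $w\gtrdot v$ be a Bruhat cover in $W^\Theta$. Write $w=vs_\gamma$
with $\gamma>0$, and put $\beta=v\gamma$. Then $\beta>0$ and
$\gamma\notin\Phi_\Theta$. Let $U_v$ be the product of the $U_\alpha$
with $\alpha>0$ and $v^{-1}\alpha<0$. It acts simply transitively on
$C_v$.

\begin{lemma}\label{lem:chart}
The map $U_v\times\A^1\to X$, $(u,t)\mapsto u\,x_{-\beta}(t)\,v$, is an
immersion. In its image $Y$, the locus $t=0$ is $C_v$, and the locus
$t\neq0$ is open in $C_w$. Over every field, $Y$ is an open subscheme of
$\overline{C_w}$.
\end{lemma}

\begin{proof}
Let $O_v$ be the translate by $v$ of the open opposite cell. It is the
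product, in any order, of the root subgroups indexed by
$v(\Phi^-\setminus\Phi_\Theta)$. This set consists of the roots of
$U_v$, the root $-\beta$, and further negative roots. If we list them in
this order, $Y$ becomes a coordinate subspace of $O_v$.

The groups $T$ and $U_\beta$ fix $v$, because $v^{-1}\beta>0$. The
identity
\[
 \begin{pmatrix}1&0\\t&1\end{pmatrix}=
 \begin{pmatrix}1&t^{-1}\\0&1\end{pmatrix}
 \begin{pmatrix}0&-t^{-1}\\t&0\end{pmatrix}
 \begin{pmatrix}1&t^{-1}\\0&1\end{pmatrix}
\]
therefore gives $x_{-\beta}(t)v=x_\beta(t^{-1})w$ for invertible $t$.
Thus $Y\setminus C_v\to C_w$ is an immersion of smooth $\Z$-schemes of
the same relative dimension, hence an open immersion. Over a field, $Y$
is integral, closed in $O_v$, and shares a dense open subset with $C_w$.
So $Y=\overline{C_w}\cap O_v$.
\end{proof}

We write $dt\wedge a_v$ for the unique generator of
$\omega_{Y/\Z}\otimes\cK$ which has this value along $t=0$.

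\begin{lemma}\label{lem:pole}
On $Y\setminus C_v$ we have
\[
 a_w=\varepsilon(w,v)\,t^{-m(w,v)}\,dt\wedge a_v,
 \qquad m(w,v)=1+\langle\rho+\kappa,\gamma^\vee\rangle,
\]
with $\varepsilon(w,v)\in\{1,-1\}$.
\end{lemma}

\begin{proof}
The ratio of the two generators is a unit on
$\A_\Z^{\ell(v)}\times\Gm$, so it equals $\pm t^{-m}$ for some integer
$m$. The tangent weights of $C_u$ at $u$ have sum $\rho-u\rho$. Hence
$a_u$ is a $T$-eigenvector of weight $u(\rho+\kappa)-\rho$. The function
$t$ has weight $\beta$. Comparing weights gives
\[
 (1-m)\beta=w(\rho+\kappa)-v(\rho+\kappa)
 =-\langle\rho+\kappa,\gamma^\vee\rangle\beta .\qedhere
\]
\end{proof}

Consider the cellular chain complex of $X(\R)$ with coefficients in the
integral sign local system of $\cK$. The frame $a_u$ determines a
generator $[u]$ for the cell $C_u(\R)$. Let $c(w,v)$ be the coefficient
of $[v]$ in the boundary of $[w]$. We orient boundaries with the outward
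normal first.

\begin{proposition}\label{prop:real}
If $m(w,v)$ is even, then $c(w,v)=0$. If it is odd, then
$c(w,v)=-2\varepsilon(w,v)$.
\end{proposition}

\begin{proof}
The coefficient is given by the Borel--Moore boundary map from $C_w(\R)$
to $C_v(\R)$. It may be computed in $Y(\R)=C_v(\R)\times\R$, which is
open in $\overline{C_w}(\R)$. By Lemma~\ref{lem:pole}, the half-space
$t>0$ is oriented by $\varepsilon\,dt\wedge a_v$ and contributes
$-\varepsilon$. The half-space $t<0$ is oriented by
$(-1)^m\varepsilon\,dt\wedge a_v$ and contributes $(-1)^m\varepsilon$.
\end{proof}

For $\kappa=0$ this is the classical parity rule of \cite{Ko,RSM}. If
$\cK=\omega_X^{-1}\otimes\cL$ and $\cL$ has character $\chi$, then
$\kappa=\chi-2\rho+2\rho_\Theta$, so
\begin{equation}\label{eq:m}
 m(w,v)=1-\langle\rho-2\rho_\Theta-\chi,\gamma^\vee\rangle .
\end{equation}
For $\chi=0$, the integer $-m(w,v)$ is the normal determinant degree of
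\cite[Lemma~4.3]{LL}.

\section{The Bruhat--Milnor--Witt comparison for arbitrary groups}
\label{sec:comparison}

We return to a triple $(G,\lambda,X)$ over $S$. We first compactify the
cells in a family over $Z$. Let $V\subset Z\times_SX$ be the closure of
$X^+$.

\begin{lemma}\label{lem:incidence}
The morphism $V\to Z$ is flat with geometrically integral fibres. There
are an open subscheme $V^\circ\subset V$ containing $X^+$ and a
subscheme $I\subset Z\times_SZ$, with projections $p$ and $q$, such that:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $V^\circ\to Z$ and $p$ are smooth, and $V\setminus V^\circ$ has
codimension at least two in every fibre;
\item $D=V^\circ\setminus X^+$ is a divisor, smooth over $Z$, and
$(z,x)\mapsto((z,\pi(x)),x)$ identifies $D$ with $I\times_{q,Z,\pi}X^+$;
\item for a split triple, $I$ is the disjoint union of the orbits
$I_{w,v}=L\cdot(w,v)$, where $w\in{}^LW^\Theta$, $v\in W^\Theta$ and
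$w\gtrdot v$.
\end{enumerate}
\'Etale locally on $S$, these schemes are base changes of those of a
split triple.
\end{lemma}

\begin{proof}
Suppose first that the triple is split. Let $Q$ act on $Z$ through $L$
and diagonally on $Z\times X$. By \eqref{eq:stratum}, the part of $V$
over $Lw$ is $L\times^{L_w}\overline{C_w}$. This proves the first
assertion.

The $Q$-orbits in this part correspond to the $UL_w$-orbits in
$\overline{C_w}$. The group $UL_w$ is connected and contains $B$, and
$C_w$ is one of its orbits. Hence the orbits of codimension one are the
$UL_wv$ with $w\gtrdot v$. They are distinct, and $C_v$ is open and
dense in $UL_wv$. Let $V^\circ$ be the union of the $Q$-orbits of
codimension at most one, which is open. By Lemma~\ref{lem:chart},
$\overline{C_w}$ is smooth at $v$, and hence along $UL_wv$. Thus
$V^\circ$ is smooth over $Z$. The components of $D$ are
\[
 Q\cdot(w,v)=L\times^{L_w}(UL_wv)=\{(lw,ulv):l\in L,\ u\in U\}.
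\]
They are smooth over $Z$, and so is $I_{w,v}=L\times^{L_w}(L_wv)$. The
fibres of $\pi$ are the $U$-orbits, so $Q\cdot(w,v)$ and
$I_{w,v}\times_ZX^+$ are smooth subschemes of $Z\times X$ with the same
geometric points. This proves (b), with $I=D^\lambda$.

In general, the formation of $V$ commutes with flat base change. The
locally defined schemes $V^\circ$, $D$ and $I$ are reduced, and their
geometric fibres are described by $Q$-orbits and $\lambda$-fixed points.
They therefore descend to $S$, and their properties can be checked
\'etale locally.
\end{proof}

On $V^\circ$, the isomorphism \eqref{eq:volume} is a rational map from
the pullback of $\cA$ to $\omega_{V^\circ/Z}\otimes\cK$. Its divisor is
$-mD$ for a locally constant integer $m$ on $D$, which we also regard as
a function on $I$. Let $a$ be a local generator of $\cA$ and $t$ a local
equation of $D$. Write
\begin{equation}\label{eq:leading}
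 a=t^{-m}\,dt\wedge\nu ,
\end{equation}
where $dt\wedge\nu$ generates $\omega_{V^\circ/Z}\otimes\cK$. The
\emph{leading coefficient} $\nu|_D\otimes(t^{-1})^{\otimes(m-1)}$ is a
generator of
\[
 \omega_{D/Z}\otimes\cK\otimes\cO(D)|_D^{\otimes(m-1)} .
\]
It is independent of $t$, since replacing $t$ by $ut$ multiplies
$\nu|_D$ by $u^{m-1}$.

By Lemma~\ref{lem:incidence}(b), $D\to I$ is an affine bundle with a
section. The wedge product identifies $\omega_{I/Z}\otimes\omega_{D/I}$
with $\omega_{D/Z}$, where $I$ lies over $Z$ through $p$. Moreover
$\omega_{D/I}\otimes\cK$ is the pullback of $q^*\cA$. Put
$\cN=\cO(D)|_I$. By Lemma~\ref{lem:rigid}, the map sending $a$ to its
leading coefficient is the pullback to $D$ of a unique isomorphism
\begin{equation}\label{eq:tau}
 \tau:p^*\cA\xrightarrow{\ \sim\ }
 \omega_{I/Z}\otimes q^*\cA\otimes\cN^{\otimes(m-1)} .
\end{equation}
Let $\Iodd\subset I$ be the open and closed subscheme where $m$ is odd.

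Since $G$ is simply connected, $\cK$ is \'etale locally on $S$ the
pullback of the line bundle of a character $\kappa$ on a split triple.
The construction of $m$ and $\tau$ commutes with this base change. The
next lemma therefore determines them in general.

\begin{lemma}\label{lem:tau}
For a split triple, $m=m(w,v)$ on $I_{w,v}$. Thus $I_{w,v}$ lies in
$\Iodd$ if and only if $c(w,v)\neq0$. In that case $\tau$ is the unique
$L$-equivariant isomorphism on $I_{w,v}$ whose value at $(w,v)$ is
\[
 a_w\longmapsto-\tfrac12c(w,v)\;a_v\otimes(t^{-1})^{\otimes(m-1)},
\]
where $t$ is the coordinate of Lemma~\ref{lem:chart}.
\end{lemma}

\begin{proof}
Both $V^\circ$ and $D$ are smooth over $Z$, so \eqref{eq:leading} can be
restricted to the fibre over $w$. That fibre contains $Y$ as an open
subscheme, in which $D$ cuts out $C_v$. In particular $a_v$ generates
$\omega_{D/Z}\otimes\cK=\omega_{I/Z}\otimes q^*\cA$ at $(w,v)$. The
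values of $m$ and $\tau$ now follow from Lemma~\ref{lem:pole} and
Proposition~\ref{prop:real}. The construction of $\tau$ involves no
choice, so it is $L$-equivariant. Uniqueness holds because $I_{w,v}$ is
a single orbit.
\end{proof}

Let $z\in Z$, and let $y$ be a generic point of $p^{-1}(z)\cap\Iodd$.
Since $p$ is smooth, $\omega_y=\omega_z\otimes\omega_{I/Z,y}$. For
$0\neq a\in\cA_z$, write
$\tau(a)=\sigma\otimes a'\otimes n^{\otimes(m-1)}$ at $y$, with
$a'\in\cA_{q(y)}$. Define
\[
 \begin{aligned}
 \tau_y:M_{-i}\bigl(k(z),\omega_z\otimes\cA_z\bigr)&\longrightarrow
 M_{-i}\bigl(k(y),\omega_y\otimes\cA_{q(y)}\bigr),\\
 \alpha_0\otimes\theta\otimes a&\longmapsto
 \alpha_0|_{k(y)}\otimes(\theta\wedge\sigma)\otimes a' .
 \end{aligned}
\]
This does not depend on $n$, because $m-1$ is even. Let $I(z)$ be the
finite set of those $y$ for which $k(y)$ is finite over $k(q(y))$.

\begin{theorem}\label{thm:comparison}
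The complex $\cB^*$ computes $H^*(X,M(\cL))$. For $\alpha$ in the
summand of $z$, its differential is
\begin{equation}\label{eq:main}
 d\alpha=d_Z\alpha+(-1)^{\dim z}\sum_{y\in I(z)}
 \Tr_{k(y)/k(q(y))}\bigl(\eta\,\tau_y\alpha\bigr).
\end{equation}
If $\cL=\cO$ and $|z|=0$, the set $I(z)$ is empty.
\end{theorem}

The sum is the operator $q_*\eta\tau p^*$ of the main theorem. By the
last assertion, all twists and transfers in it are defined.

\begin{proof}
The first assertion is Proposition~\ref{prop:invariant}. Let $z\in Z_j$
and $\alpha=\alpha_0\otimes\theta\otimes a$. The part of
$d\widetilde\alpha$ supported on $X_j^+$ is computed in the
Rost--Schmid complex of $X_j^+$. There $\widetilde\alpha=\pi^*\alpha$,
so this part is the image of $d_Z\alpha$ by (RS4). It remains to compute
the components at the codimension-one points $x'$ of
$\overline{\{\xi_z\}}$ which lie outside $X_j^+$.

We first find the valuations in (RS3). Put
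$V'=V\times_Z\overline{\{z\}}$. It is integral by
Lemma~\ref{lem:incidence}, and $V'\to\overline{\{\xi_z\}}$ is proper and
birational. Let $R$ be a valuation ring of $k(\xi_z)$ centred at $x'$.
It has a centre $\zeta$ on $V'$. This point is not generic and
$\dim\zeta\geq\dim x'$, so it has codimension one. If $\zeta$ did not
lie over $z$, flatness would make it the generic point of a fibre of
$V'$, and its image would lie in $X_j^+$. Thus $\zeta$ is a
codimension-one point of the fibre $V_z$ outside $X_z^+$. By
Lemma~\ref{lem:incidence}, it is a generic point of $D_z$ and
$\cO_{V_z,\zeta}$ is a discrete valuation ring. Hence
$R=\cO_{V_z,\zeta}$.

The generic points $\zeta$ of $D_z$ correspond to the generic points $y$
of $p^{-1}(z)$. Writing $z'=q(y)$, the point $\zeta$ is the generic point
of $X_{z'}^+\otimes_{k(z')}k(y)$, and its image in $X$ is $\xi_{z'}$.
This image lies outside $X_j^+$, because the affine space $X_{z'}^+$ has
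smaller dimension than $X_z^+$. The extension $k(\zeta)/k(\xi_{z'})$ is
a purely transcendental base change of $k(y)/k(z')$. So $\xi_{z'}$ has
codimension one in $\overline{\{\xi_z\}}$ exactly when $k(y)/k(z')$ is
finite. The remaining part of $d\widetilde\alpha$ is therefore
\begin{equation}\label{eq:horizontal}
 \sum_y\Tr_{k(\zeta)/k(\xi_{z'})}\partial_\zeta(\widetilde\alpha),
\end{equation}
summed over the generic points $y$ of $p^{-1}(z)$ with this finiteness
property. Each ring $R$ contains $k(z)$, so $\alpha_0$ is unramified at
$\zeta$.

Suppose that $\cL=\cO$ and $|z|=0$. Then $\xi_z$ is the generic point of
$X$, and each $R$ occurring in \eqref{eq:horizontal} is a local ring of
$X$. We may take $\theta\wedge a=1$ in $\omega_X\otimes\cK=\cO$. This
generates $\omega_R\otimes\cK$, so $m=0$ at $y$ and the residue
vanishes. This proves the theorem in that case.

In all other cases use \eqref{eq:leading} at $\zeta$. The form $\theta$
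has degree $\dim z$, so
\[
 \theta\wedge a=(-1)^{\dim z}\,t^{-m}\,dt\wedge\theta\wedge\nu .
\]
By \eqref{eq:residue}, the residue vanishes if $m$ is even. If $m$ is
odd, the same formula and $\langle-1\rangle\eta=-\eta$ give
\[
 \partial_\zeta(\widetilde\alpha)
 =(-1)^{\dim z}\,\eta\alpha_0|_{k(\zeta)}\otimes(\theta\wedge\nu|_D).
\]
By the definition of $\tau$, we have $\nu|_D=f^{m-1}\sigma\wedge a'$,
where $f\in k(\zeta)^\times$ is the ratio of the generators $n$ and
$t^{-1}$ of $\cO(D)|_D$. The factor $f^{m-1}$ is a square. Thus the
residue is the pullback of $(-1)^{\dim z}\eta\,\tau_y\alpha$ from $k(y)$
to $k(\zeta)$. In affine coordinates on $X_{z'}^+$, the form $a'$ is
$dx_1\wedge\dots\wedge dx_n$ tensored with a generator of $\cK$. By
(RS2), the term of $y$ in \eqref{eq:horizontal} is therefore the image
in $\RS^*(X,M(\cL))$ of the term of $y$ in \eqref{eq:main}.
\end{proof}

\begin{corollary}\label{cor:splitting}
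Suppose that $m(w,v)$ is even for all covers $w\gtrdot v$ with
$w\in{}^LW^\Theta$. Then
\[
 H^i(X,M(\cL))\cong\bigoplus_j
 H^{i-e_j}\bigl(Z_j,M_{-e_j}(\det N_j\otimes\cL)\bigr).
\]
\end{corollary}

\begin{proof}
The scheme $\Iodd$ is empty, so $d=d_Z$.
\end{proof}

For Milnor $K$-theory we have $\eta=0$, so $d=d_Z$ without a parity
condition. This gives the decomposition of Chow groups known from
\cite{CGM,Br}.

\section{Quasi-split groups and applications}
\label{sec:quasisplit}

From now on $S=\Spec k$. In this section $G$ is quasi-split, $Q=B$ is a
Borel subgroup, and $\cL=\cO$. Then $Z$ and $I$ are finite \'etale.
Their geometric points are the elements and the covers of $W^\Theta$,
with the Galois action induced by the action on the Dynkin diagram. The
unions $\Omega_i$ of the cells of codimension at most $i$ form a
cellular structure in the sense of \cite[\S2]{MS}. Indeed, an affine
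space over a finite extension of $k$ has no higher cohomology with
strictly $\A^1$-invariant coefficients.

For $F/k$ finite and $i\geq1$, let $\KMW_i[F]$ be the free strictly
$\A^1$-invariant sheaf on $\Gm^{\wedge i}\wedge(\Spec F)_+$. It satisfies
\[
 \Hom(\KMW_i[F],M)=M_{-i}(F),\qquad \KMW_i[k]=\KMW_i .
\]
For a finite extension $F'/F$, restriction and transfer correspond by
the Yoneda lemma to morphisms
\[
 \pr:\KMW_i[F']\to\KMW_i[F],\qquad
 \tr:\KMW_i[F]\to\KMW_i[F'],
\]
the second being defined for $i\geq2$. The lines $\omega_F$ are
canonically trivial here. On Grothendieck--Witt and Witt groups,
$\Tr_{F'/F}$ is the Scharlau transfer of the field trace
\cite[\S1]{Fa}.

Choose a generator $f_z$ of $\cA_z$ for every $z\in Z$, and a generator
$n_y$ of $\cN_y$ for every $y\in\Iodd$. At a geometric point $(w,v)$
over $y$, compare them with the integral frames by writing
\[
 f_{p(y)}=b_wa_w,\qquad f_{q(y)}=b_va_v,\qquad n_y=b\,t^{-1},
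\]
with $b_w,b_v,b\in\bar k^\times$. Put
\begin{equation}\label{eq:unit}
 u_y=-\tfrac12c(w,v)\;b_w\,b_v^{-1}\,b^{\,1-m(w,v)},
\end{equation}
where $-\frac12c(w,v)$ is the integer $\pm1$.

\begin{theorem}\label{thm:quasisplit}
The element $u_y$ lies in $k(y)^\times$. The cellular $\A^1$-chain
complex of $X$ has terms
\[
 \Ccell_0(X)=\Z,\qquad
 \Ccell_i(X)\cong\bigoplus_{|z|=i}\KMW_i[k(z)]\quad(i\geq1).
\]
We have $\partial_1=0$. For $i\geq2$, the differential $\partial_i$ is
the sum, over $y\in\Iodd$ with $|q(y)|=i$, of the composites
\[
 \KMW_i[k(q(y))]\xrightarrow{\tr}\KMW_i[k(y)]
 \xrightarrow{\langle u_y\rangle\eta}\KMW_{i-1}[k(y)]
 \xrightarrow{\pr}\KMW_{i-1}[k(p(y))].
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:tau},
$\tau(f_{p(y)})=u_y\,f_{q(y)}\otimes n_y^{\otimes(m-1)}$. Since $\tau$
is defined over $k$, this proves the first assertion. It also shows
that, in the chosen frames, $\tau_y$ is restriction followed by
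$\langle u_y\rangle$.

By definition, $\Ccell_i(X)$ is the $i$-th $\A^1$-homology sheaf of the
pair $(\Omega_i,\Omega_{i-1})$, and the lower ones vanish
\cite[\S2]{MS}. Hence
\[
 \Hom(\Ccell_i(X),M)=H^i_{\Omega_i\setminus\Omega_{i-1}}(\Omega_i,M),
\]
and the differential is the connecting map. In the proof of
Proposition~\ref{prop:invariant}, $\Fil^iC$ now consists of the cochains
supported on $X\setminus\Omega_{i-1}$. So this group is
$H^i(\gr^iC)=\cB^i$, and the connecting map is the differential of
$\cB^*$. A different sign convention for connecting maps only changes
this identification by a sign in each degree. The identification is
natural in $M$. Apply Theorem~\ref{thm:comparison}, with $\dim z=0$, and
the Yoneda lemma.
\end{proof}

This completes the proof of the main theorem.

\subsection{Comparison with Liu--Liu for split groups}

\begin{corollary}\label{cor:split}
Let $G$ be split over a perfect field of any characteristic. In the
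integral frames, the cellular differential in degrees at least two is
\[
 \partial[v]=-\sum_{w\gtrdot v}\frac{c(w,v)}2\,\eta\,[w].
\]
For a choice of signs of the frames which is independent of the field,
this is formula \eqref{eq:LL}.
\end{corollary}

\begin{proof}
All residue fields equal $k$, and we may take $b_w=b_v=b=1$. This gives
the formula. The sign local system of $\cK=\omega_X^{-1}$ is the
orientation system of $X(\R)$. Poincar\'e duality identifies the complex
with matrix $c$ with the complex
$H^i(\Omega_i(\R),\Omega_{i-1}(\R);\Z)$. It does so cell by cell, and it
preserves the differential up to a sign in each degree. By
\cite[Proposition~4.5]{LL}, the dual complex
$H_i(\Omega_i(\R),\Omega_{i-1}(\R);\Z)$ has differential $2E_i^\Theta$
in the basis of opposite cells. Thus the transpose of $-\frac12c$ agrees
with $E^\Theta$ up to signs of basis vectors and a sign in each degree.
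Both are removed by changing the signs of some frames $a_w$.
\end{proof}

The Smith formula for the homology sheaves \cite[Theorem~5.1]{LL} is a
formal consequence of \eqref{eq:LL}. It therefore holds in
characteristic two as well. There $2\eta=0$, so only the parities of the
elementary divisors matter.

\subsection{First homology of full flags}

Let $k_j\subset\bar k$ be the field of definition of the simple root
$\alpha_j$. Write $\KM_1[F]$ for the cokernel of
$\eta:\KMW_2[F]\to\KMW_1[F]$.

\begin{corollary}\label{cor:H1}
For quasi-split $G$,
\[
 \Hcell_1(G/B)\cong\bigoplus_j\coker\Bigl(
 \bigoplus_{i:\ \langle\alpha_j,\alpha_i^\vee\rangle\text{ odd}}
 \KMW_2[k_ik_j]\xrightarrow{\pr\circ\eta}\KMW_1[k_j]\Bigr),
\]
where $j$ runs through representatives of the Galois orbits of simple
roots. Suppose that $G$ is absolutely almost simple and not split, and
let $k'$ be the field of definition of a non-rational simple root. Then
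this sheaf is given by the following table.
\[
\begin{array}{c|c}
 \text{type}&\Hcell_1(G/B)\\ \hline
 {}^2A_{2n}&\KM_1[k']^{n}\\
 {}^2A_{2n-1},\ n\geq2&
 \KM_1[k']^{n-1}\oplus\coker\bigl(\pr\circ\eta:\KMW_2[k']\to\KMW_1\bigr)\\
 {}^2D_n,\ n\geq4&\KM_1[k']\oplus(\KM_1)^{n-2}\\
 {}^3D_4,\ {}^6D_4&\KM_1[k']\oplus\KM_1\\
 {}^2E_6&\KM_1[k']^2\oplus(\KM_1)^2
\end{array}
\]
\end{corollary}

\begin{proof}
The geometric cell $v=w_0s_is_j$, with $i\neq j$, is covered by $w_0s_i$
and $w_0s_j$. The roots $\gamma$ of these covers are $\alpha_j$ and
$s_j\alpha_i$. By \eqref{eq:m}, their pole orders are $0$ and
$\langle\alpha_j,\alpha_i^\vee\rangle$. So $v$ has at most one odd
cover. If it has one, then $s_i$ and $s_j$ do not commute, and
$k(y)=k(q(y))=k_ik_j$. Thus $\tr$ and $\langle u_y\rangle$ are
isomorphisms, and the first formula follows.

If some index $i$ in the inner sum has $k_i\subset k_j$, the $j$-th
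summand is $\KM_1[k_j]$. In the listed diagrams this fails only at the
middle vertex of ${}^2A_{2n-1}$ and at the central vertex of a
trialitarian $D_4$. In the latter case $[k':k]=3$, so there is
$u\in k'^\times$ with $\Tr\langle u\rangle=1$ in $\Witt(k)$
\cite[\S20]{EKM}. Then
$\pr\circ\eta\langle u\rangle\circ\tr=\eta$ on $\KMW_2$, and the summand
is $\KM_1$.
\end{proof}

\section{Example: isotropic quadrics}

In the examples we find pole orders by adjunction. Suppose that the
boundary of $C_w$ is a reduced hyperplane section of $\overline{C_w}$,
and that $\omega\otimes\cK\cong\cO(-m)$ on the smooth locus of
$\overline{C_w}$. Since the units on $C_w$ are constant, $m(w,v)=m$ for
every cover $w\gtrdot v$.

Let $X$ be a smooth quadric of dimension $n\geq3$ with equation
$x_0x_1+\varphi=0$, and let $X'$ be the quadric $\varphi=0$. Let $Q$ be
the stabilizer of a rational point in the spin group, and let
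$\cL=\cO(l)$. Then $Z$ consists of a point, $X'$, and a second point,
with codimensions $0$, $1$ and $n$. Hence
\[
 \cB^*=M(k)\oplus\RS^{*-1}\bigl(X',M_{-1}(\cO(l+1))\bigr)
 \oplus M_{-n}(k)[-n].
\]
The closures of the cells are $X$, lines, and a point. The scheme $I$
consists of two copies of $X'$, with pole orders $-l$ and $2-n-l$. The
map from the first summand to the second is zero for even $l$, and is
$\eta$ times pullback for odd $l$. The map from the second summand to
the third is zero for even $n+l$, and is $\eta$ times pushforward for
odd $n+l$.

For quasi-split quadrics the calculation can be completed. For the Witt
groups of quadrics, as opposed to their Witt-sheaf cohomology, see
\cite{Xie}.

\begin{proposition}\label{prop:qs-quadric}
Let $k'/k$ be a quadratic field extension. Let $X$ be the quadric of
dimension $2r\geq4$ defined by the sum of $r$ hyperbolic planes and the
norm form of $k'$. Then $\Ccell_r(X)=\KMW_r[k']$, and
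$\Ccell_i(X)=\KMW_i$ for the other $i$ with $1\leq i\leq2r$. The
differential $\partial_i$ vanishes unless $i\leq r$ is even or $i>r$ is
odd. In those degrees, for suitable frames,
\[
 \partial_i=\eta\quad(i\neq r,r+1),\qquad
 \partial_r=\pr\circ\eta,\qquad
 \partial_{r+1}=\langle u\rangle\eta\circ\tr,
\]
where $u\in k'^\times$ has trace zero. If the characteristic is not two
and $k'=k(\sqrt a)$, then
\[
 H^i(X,\mathbf W)\cong
 \begin{cases}
 \Witt(k),&i=0,\ 2r,\\
 \Witt(k'),&i=r,\ r\text{ odd},\\
 \langle1,-a\rangle\Witt(k),&i=r\pm1,\ r\text{ even},\\
 0,&\text{otherwise}.
 \end{cases}
\]
\end{proposition}

\begin{proof}
The Schubert varieties of codimension less than $r$ are linear sections
of $X$. In codimension $r$ there are two linear spaces, conjugate over
$k'$. In each larger codimension there is one linear space. Consider a
cover from codimension $i-1$ to codimension $i$. For $i\leq r$,
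adjunction gives $m=1-i$. For $i>r$, the larger Schubert variety is
$\PP^{2r-i+1}$ and $\cK=\cO(2r)$, so $m=2-i$. This proves the vanishing
assertion.

By Theorem~\ref{thm:quasisplit}, the complex is a direct sum of single
terms, two-term blocks and, for even $r$, one block in degrees
$r+1,r,r-1$. Rescaling frames removes all units except the unit $u$ in
$\partial_{r+1}$. The relation $\partial_r\partial_{r+1}=0$ says that
$\Tr\langle u\rangle=0$ in $\Witt(k)$. This binary form is therefore
isotropic, so $ux^2$ has trace zero for some $x\neq0$. Replace $u$ by
$ux^2$.

For $M=\mathbf W$ the map $\eta$ is invertible, so the two-term blocks
are acyclic. The three-term block gives the first two arrows of
\[
 \Witt(k)\longrightarrow\Witt(k')\xrightarrow{s_*}\Witt(k)
 \xrightarrow{\langle1,-a\rangle}\Witt(k)\longrightarrow\Witt(k'),
\]
where $s:k'\to k$ is a nonzero linear form with $s(1)=0$. This sequence
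is exact by the theorem of Elman and Lam
\cite[Chapter~VII, \S3]{Lam}, which gives the stated groups.
\end{proof}

\section{A flag variety of type \texorpdfstring{$E_7$}{E7}}

Let $G$ be of type $E_7$, and let $X$ be its flag variety of dimension
$27$. Assume that $X$ has a rational point, and let $Q$ be its
stabilizer. The derived group of $L$ has type $E_6$ and may be
anisotropic.

\begin{proposition}
The scheme $Z$ consists of two rational points and two forms $Z_1$,
$Z_2$ of the Cayley plane. For every strictly $\A^1$-invariant sheaf $M$,
\[
 \begin{aligned}
 H^i(X,M)\cong{}&H^i(k,M)
 \oplus H^{i-1}\bigl(Z_1,M_{-1}(\det N_1)\bigr)\\
 &\oplus H^{i-10}\bigl(Z_2,M_{-10}(\det N_2)\bigr)
 \oplus H^{i-27}(k,M_{-27}),
 \end{aligned}
\]
where the first and last terms are Nisnevich cohomology groups of
$\Spec k$.
\end{proposition}

\begin{proof}
The $56$ elements of $W^\Theta$ form four $W_L$-orbits, of sizes $1$,
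$27$, $27$ and $1$. In Bourbaki numbering, their minimal representatives
are
\[
 e,\qquad s_7,\qquad s_7s_6s_5s_4s_3s_2s_4s_5s_6s_7,\qquad w_0w_\Theta .
\]
The corresponding Schubert varieties are a point, a line, the smooth
$10$-dimensional quadric of the subdiagram $D_6$, and $X$. The Cayley
plane has dimension $16$, so the strata have codimensions $27$, $10$,
$1$ and $0$. The last three Schubert varieties have canonical bundles
$\cO(-2)$, $\cO(-10)$ and $\cO(-18)$. In each of them, the boundary of
the open cell is a reduced hyperplane section. Since $\cK=\cO(18)$, the
pole orders are $-16$, $-8$ and $0$. They are even, and
Corollary~\ref{cor:splitting} applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} D.~Austin and P.~Braam, \emph{Morse--Bott theory and
equivariant cohomology}, The Floer memorial volume, Progr. Math. 133,
Birkh\"auser, 1995, 123--183.

\bibitem{Ba} T.~Bachmann, \emph{Strongly $\A^1$-invariant sheaves (after
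F.~Morel)}, arXiv:2406.11526.

\bibitem{BC} P.~Balmer and B.~Calm\`es, \emph{Geometric description of
the connecting homomorphism for Witt groups}, Doc. Math. 14 (2009),
525--550.

\bibitem{Br} P.~Brosnan, \emph{On motivic decompositions arising from
the method of Bia\l ynicki-Birula}, Invent. Math. 161 (2005), 91--111.

\bibitem{CGM} V.~Chernousov, S.~Gille and A.~Merkurjev, \emph{Motivic
decomposition of isotropic projective homogeneous varieties}, Duke Math.
J. 126 (2005), 137--159.

\bibitem{Co} B.~Conrad, \emph{Reductive group schemes}, Autour des
sch\'emas en groupes I, Panor. Synth\`eses 42/43, Soc. Math. France,
2014.

\bibitem{EKM} R.~Elman, N.~Karpenko and A.~Merkurjev, \emph{The
algebraic and geometric theory of quadratic forms}, Amer. Math. Soc.
Colloq. Publ. 56, 2008.

\bibitem{Fa} J.~Fasel, \emph{Lectures on Chow--Witt groups}, Motivic
homotopy theory and refined enumerative geometry, Contemp. Math. 745,
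Amer. Math. Soc., 2020.

\bibitem{FMSS} W.~Fulton, R.~MacPherson, F.~Sottile and B.~Sturmfels,
\emph{Intersection theory on spherical varieties}, J. Algebraic Geom. 4
(1995), 181--193.

\bibitem{HL} F.~R. Harvey and H.~B. Lawson, \emph{Finite volume flows
and Morse theory}, Ann. of Math. 153 (2001), 1--25.

\bibitem{HMW} T.~Hudson, \'A.~Matszangosz and M.~Wendt, \emph{Chow--Witt
rings and topology of flag varieties}, J. Topol. 17 (2024);
arXiv:2302.11003.

\bibitem{Ko} R.~Kocherlakota, \emph{Integral homology of real flag
manifolds and loop spaces of symmetric spaces}, Adv. Math. 110 (1995),
1--46.

\bibitem{Lam} T.~Y. Lam, \emph{Introduction to quadratic forms over
fields}, Grad. Stud. Math. 67, Amer. Math. Soc., 2005.

\bibitem{LR} J.~Lambert and L.~Rabelo, \emph{Integral homology and
Poincar\'e polynomials of classical and exceptional real flag
manifolds}, arXiv:2605.04944.

\bibitem{Lat} J.~Latschev, \emph{Gradient flows of Morse--Bott
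functions}, Math. Ann. 318 (2000), 731--759.

\bibitem{LL} H.~Liu and T.~Liu, \emph{Cellular $\A^1$-homology from
Bruhat boundary matrices of split semisimple flag varieties},
arXiv:2607.02985.

\bibitem{LL2} H.~Liu and T.~Liu, \emph{Torus-enriched motivic Bruhat
complexes and maximal compact groups}, arXiv:2608.00535.

\bibitem{Mo} F.~Morel, \emph{$\A^1$-algebraic topology over a field},
Lecture Notes in Math. 2052, Springer, 2012.

\bibitem{MS} F.~Morel and A.~Sawant, \emph{Cellular $\A^1$-homology and
the motivic version of Matsumoto's theorem}, Adv. Math. 434 (2023);
arXiv:2007.14770.

\bibitem{RSM} L.~Rabelo and L.~A.~B. San Martin, \emph{Cellular homology
of real flag manifolds}, Indag. Math. 30 (2019), 745--772.

\bibitem{Ra} A.~Ramanathan, \emph{Equations defining Schubert varieties
and Frobenius splitting of diagonals}, Publ. Math. IH\'ES 65 (1987),
61--90.

\bibitem{Ro} M.~Rost, \emph{Chow groups with coefficients}, Doc. Math. 1
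(1996), 319--393.

\bibitem{Xie} H.~Xie, \emph{Witt groups of smooth projective quadrics},
Adv. Math. 346 (2019), 70--123.

\end{thebibliography}

\end{document}
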